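\documentclass[reqno,oneside,a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\scx}{\mathscr{X}}
\newcommand{\sca}{\mathscr{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\bu}{\mathbb{U}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cha}{\alpha^{\vee}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Isotropic random walks on affine buildings]{A Short Proof of the Limit Theorems for Isotropic Random Walks on Affine Buildings}
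\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parkinson proved a local limit theorem, a rate of escape theorem and a central
limit theorem for isotropic random walks on thick regular affine buildings of
irreducible type, using the spherical harmonic analysis of these buildings. We
give a short proof of all three, in the same generality and with the same
constants, starting from elementary properties of galleries and retractions.
The harmonic analysis is replaced by one calculation at a wall, and the
exceptional $BC_n$ spectrum by a positivity argument. The relative error in the
local limit theorem improves from $\co(k^{-1/2})$ to $\co(k^{-1})$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\scx$ be a thick, locally finite, regular affine building of irreducible
type. A random walk on its good vertices is \emph{isotropic} if the probability
of a step from $x$ to $y$ depends only on the relative position of $x$ and $y$.
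Our method is easiest to see when $\scx$ is a tree of degree $q+1$.

Fix an end of the tree, and let $h$ be a height function which increases by $1$
along each edge directed towards that end. Counting vertices gives, for $j\geq1$,
\[
\sum_{y:\,d(x,y)=j}(\sqrt q\,z)^{h(y)-h(x)}
=q^{j/2}\bigl(z^j+(1-q^{-1})(z^{j-2}+z^{j-4}+\cdots+z^{2-j})+z^{-j}\bigr).
\]
This polynomial is invariant under $z\mapsto z^{-1}$, and its product with the
series $(1-z^{-2})/(1-q^{-1}z^{-2})$ in $z^{-1}$ has no constant term. Hence the
probability of return after $k$ steps is the constant term of a fixed series
times the $k$th power of a symmetric generating function. Laplace's method then
gives the local limit theorem of Sawyer \cite{saw}.

Buildings of type $\tilde A_n$ were studied by Tolli \cite{tol}, Lindlbauer and
Voit \cite{lv}, and Cartwright and Woess \cite{cw}. The general local limit
theorem is due to Parkinson \cite{p3}. It gives the asymptotics
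\[
p^{(k)}(x,y)\sim|\bu_A|\,K\,P_\la(1)\,\wh A(1)^k\,k^{-|\Phi^+|-n/2}
\]
along the admissible values of $k$, with explicit constants and no moment
assumption (Theorem~\ref{thm:llt} below). Its proof rests on three results of
\cite{p1,p2}, which extend Macdonald's theory \cite{mac1} to buildings: the
description of the averaging operators by an affine Hecke algebra, the equality
of Macdonald's formula with a boundary integral, and the Plancherel theorem. In
the \emph{exceptional case} of type $BC_n$ the Plancherel measure has an extra
component, which needs Higman's inequality and a separate estimate. The later
accounts known to us, including the survey \cite{p4} and Trojan's uniform
asymptotics for walks of finite range \cite{tro}, also start from the spherical
transform.

We assume none of these results. Instead we prove the two properties seen in the
tree directly, for every $\scx$. Both follow from Lemma~\ref{lem:wall}, which
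compares random galleries started at two alcoves that are mirror images in a
wall. In the exceptional case we split off from a power of the walk a small
multiple of one explicit operator, whose generating function cancels the
unwanted poles. The remainder is nonnegative and has smaller exponential growth,
so it can be discarded. The symmetry of the generating function also gives
exponential moments and a strictly positive drift, each in a few lines.

The formulae of Section~\ref{section:1} are known, and several of our tools are
borrowed. Folded galleries were used to compute spherical functions in
\cite{gl,sch,ram,pr}. Lemma~\ref{lem:wall} is a form of the rank one recursion
found in \cite{cas,bkp,bgr}; the closest version is that of Bardy-Panse,
Gaussent and Rousseau \cite{bgr}, who obtain it from paths in extended trees.
Our induction on alcoves is in the spirit of Lusztig \cite{lus}. Opdam \cite{opd}
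expresses the trace of an affine Hecke algebra by formally expanding inverse
$c$-functions. The splitting is Doeblin's device, and walks between the two types
of special vertex appear in \cite[Appendix~A]{rt}. Lemma~\ref{lem:thick} comes
from \cite{cw,p3}, and the comparison of a walk with its retraction is used in
\cite{cw,p3,pw}. What we add is the direct induction in Lemma~\ref{lem:wall},
the use of splitting to avoid the exceptional spectrum, and the resulting short
route to the limit theorems.

Section~\ref{section:1} fixes notation and proves the symmetry and constant term
formulae. The local limit theorem is proved in Section~\ref{section:2}. In
Sections~\ref{section:3} and~\ref{section:4} the rate of escape theorem and the
central limit theorem are reduced to their classical counterparts.

\section{Affine Buildings and Folded Galleries}\label{section:1}

\subsection{Root Systems and the Coxeter Complex}
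Let $R$ be an irreducible root system, possibly non-reduced, in a Euclidean space
$E$ of dimension $n$, with base $\al_1,\ldots,\al_n$ and highest root
$\tilde\al$. We write $P$ for the coweight lattice, $P^+$ for the dominant
coweights, $Q$ for the coroot lattice, and $Q^+$ for the semigroup generated by
$0$ and the positive coroots. Let $W_0$ be the Weyl group and $w_0$ its longest
element, and put $\la^*=-w_0\la$.

We work with the reduced system $\Phi=\{\al\in R\mid2\al\notin R\}$, and
\emph{simple root} will mean simple root of $\Phi$. If $R=BC_n$ then
$P=Q=\bz^n$, and $\Phi^+$ consists of the vectors $2e_i$ and $e_i\pm e_j$ with
$i<j$. Otherwise $\Phi=R$.

The \emph{walls} are the hyperplanes $H_{\al;k}=\{v\mid\lan v,\al\ran=k\}$ with
$\al\in\Phi^+$ and $k\in\bz$. The \emph{positive side} of $H_{\al;k}$ is the side
where $\lan v,\al\ran>k$. The walls cut $E$ into the Coxeter complex $\Sigma$,
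whose chambers we call \emph{alcoves}. The fundamental alcove $C_0$ is defined by
$0<\lan v,\al\ran<1$ for all $\al\in\Phi^+$. Vertices have types $0,\ldots,n$,
which are preserved by $W_0\ltimes Q$, and $Q$ is the set of vertices of type~$0$.

\subsection{Buildings and Isotropic Random Walks}
Let $\scx$ be a building of type $\Sigma$ in which each panel of cotype $j$ lies
in $q_j+1$ chambers, where $2\leq q_j<\infty$. We identify $\Sigma$ with one
apartment. All panels in a wall $H$ have the same parameter, denoted $q_H$. As in
\cite{p3}, we take $R=BC_n$ if $\scx$ has type $\tilde A_1$ or $\tilde C_n$ and
$q_0\neq q_n$, and we take $R$ reduced otherwise. With this choice $q_H$ is
invariant under $W_0\ltimes P$.

Let $q_\al$ and $q'_\al$ be the parameters of $H_{\al;0}$ and $H_{\al;1}$. They
are equal unless $R=BC_n$ and $\al=2e_i$, in which case $q_\al=q_n$ and
$q'_\al=q_0$. For $w\in W_0$ let $q_w$ be the product of $q_H$ over the walls
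separating $C_0$ from $wC_0$, and put $W_0(q^{-1})=\sum_wq_w^{-1}$.

The set $V_P$ of \emph{good} vertices of $\scx$ consists of those whose type
occurs in $P$. For $x,y\in V_P$ and $\la\in P^+$, write $y\in V_\la(x)$ if a type
preserving isomorphism $\psi$ from an apartment containing $x$ and $y$ onto
$\Sigma$ satisfies $\psi(y)-\psi(x)\in W_0\la$. This is equivalent to
$x\in V_{\la^*}(y)$. The number $N_\la=|V_\la(x)|$ does not depend on $x$. Let
$A_\la(x,y)$ equal $1/N_\la$ if $y\in V_\la(x)$, and $0$ otherwise. A product of
two such matrices is a finite convex combination of the $A_\nu$. These counting
facts are \cite[Theorem~5.15 and Corollary~5.22]{p1}. An \emph{isotropic random
walk} $(Z_k)_{k\geq0}$ has transition matrix
\begin{equation}\label{eq:A}
A=\sum_{\la\in P^+}a_\la A_\la,\qquad a_\la\geq0,\qquad\sum_\la a_\la=1.
\end{equation}
We assume throughout that $a_0<1$, and write $p^{(k)}(x,y)=A^k(x,y)$.

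We need two further standard facts. Consecutive chambers of a gallery are always
distinct.

\smallskip
\noindent\textbf{(G)} \emph{If $y\in V_\la(x)$, the number of galleries of a
given type from a chamber containing $x$ to a chamber containing $y$ depends only
on that type, on $\la$, and on the type of $x$.}
\smallskip

Indeed, by induction on length, the number of galleries of a given type between
two chambers depends only on their Weyl distance. Choose chambers $d\ni x$ and
$d'\ni y$ at a Weyl distance determined by $\la$ and the type of $x$. Each
chamber containing $x$ is joined to $d$ by exactly one gallery with type in a
fixed list of reduced words, and likewise at $y$. Attaching these two pieces
reduces (G) to counts between $d$ and $d'$.

Let $h:\scx\to\Sigma$ be the retraction from the germ of the dominant sector
\cite[\S11.7]{ab}. On each bounded set it agrees with the ordinary retraction
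centred at an alcove deep in that sector. So it preserves types, does not
increase distances, and obeys the following folding rule.

\smallskip
\noindent\textbf{(F)} \emph{Suppose that $h$ maps a panel into the wall $H$. Then
exactly one chamber on that panel is mapped to the positive side of $H$, and the
other $q_H$ are mapped to the negative side.}
\smallskip

Let $v$ be any vertex, and let $C$ run over the alcoves at $h(v)$. Applying (F)
to one wall at a time, the number of chambers at $v$ which retract to $C$ is
proportional to
\begin{equation}\label{eq:weight}
\prod\{q_H\mid h(v)\in H\text{ and $C$ lies on the negative side of $H$}\}.
\end{equation}

\subsection{The Polynomials $P_\la$}
For $u\in\Hom(P,\bc^\times)$ write $u^\mu$ for $u(\mu)$. A \emph{Laurent
polynomial} is a finite linear combination of the functions $u^\mu$. The group
$W_0$ acts on rational functions of $u$ by $u^\mu\mapsto u^{w\mu}$, and $f(wu)$
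denotes the image of $f(u)$. Put
\[
r^\mu=\prod_{\al\in\Phi^+}(q_\al q'_\al)^{\lan\mu,\al\ran/4},\qquad
c_\al(u)=\frac{\bigl(1-(q_\al q'_\al)^{-1/2}u^{-\cha}\bigr)
\bigl(1+(q'_\al/q_\al)^{1/2}u^{-\cha}\bigr)}{1-u^{-2\cha}},
\]
and $c=\prod_{\al\in\Phi^+}c_\al$. If $q_\al=q'_\al$, then $c_\al$ reduces to
$(1-q_\al^{-1}u^{-\cha})/(1-u^{-\cha})$. We have $r^{w_0\mu}=r^{-\mu}$ and
$c(w_0u)=c(u^{-1})$. For a simple root $\al$ the reflection $s_\al$ permutes
$\Phi^+\setminus\{\al\}$, and therefore $r^{\cha}=(q_\al q'_\al)^{1/2}>1$.

For $\la\in P^+$ and $x\in V_P$, \emph{define}
\begin{equation}\label{eq:P}
P_\la(u)=\frac1{N_\la}\sum_{y\in V_\la(x)}(ur)^{h(y)-h(x)}.
\end{equation}
Since $h$ preserves types, all exponents lie in $\la+Q$.

We compute $P_\la$ inside $\Sigma$. Let $G$ be a function from alcoves to Laurent
polynomials. Given an alcove $C$, let $H$ be the wall containing its panel of
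cotype $j$, and let $C^+$ and $C^-$ be the alcoves on that panel on the positive
and negative sides of $H$. Put
\[
(E_jG)(C)=\frac{G(C^+)+q_HG(C^-)}{1+q_H},\qquad T_j=\frac{(1+q_j)E_j-1}{q_j}.
\]
By (F), $(T_jG)(h(d))$ is the average of $G\circ h$ over the chambers $d'\neq d$
which are $j$-adjacent to $d$. In particular $(T_jG)(C^+)=G(C^-)$.

For each good type $i$ let $G_i(C)=(ur)^v$, where $v$ is the vertex of $C$ of
type $i$. Let $\cg$ be the smallest vector space which contains these functions
and is stable under all the $E_j$. Every $G\in\cg$ satisfies
\begin{equation}\label{eq:translate}
G(C+\nu)=(ur)^\nu G(C)\qquad\text{for }\nu\in Q.
\end{equation}

\begin{lem}\label{lem:gallery}
The polynomial $P_\la$ does not depend on $x$, and there is $G\in\cg$ with
\[
P_\la=\frac{\sum_{w\in W_0}q_wG(wC_0)}{\sum_{w\in W_0}q_w}
\qquad\text{and}\qquad G(C_0)=r^{-\la}u^{w_0\la}.
\]
\end{lem}

\begin{proof}
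Suppose first that $h(x)=0$. Take a minimal gallery in $\Sigma$ from $C_0$ to
$C_0+w_0\la$. Let $(j_1,\ldots,j_l)$ be its type, let $i$ be the type of
$w_0\la$, and put $G=T_{j_1}\cdots T_{j_l}G_i$. As $w_0\la$ is antidominant, each
wall met by this gallery is crossed from the positive to the negative side. Hence
$G(C_0)=(ur)^{w_0\la}=r^{-\la}u^{w_0\la}$.

Now choose uniformly a gallery of this type in $\scx$ whose first chamber $d$
contains $x$, and let $y$ be the type $i$ vertex of its last chamber. The type is
reduced, so $y\in V_\la(x)$, and by (G) the vertex $y$ is uniform on $V_\la(x)$.
The conditional mean of $(ur)^{h(y)}$ given $d$ is $G(h(d))$. By
\eqref{eq:weight}, the probability that $h(d)=wC_0$ is proportional to $q_w$.
This proves the formula.

For general $x$, translate the model gallery by $h(x)\in P$. Translation
preserves positive sides and the numbers $q_H$, so the computation gives the same
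polynomial.
\end{proof}

\subsection{Crossing a Wall}

\begin{lem}\label{lem:wall}
Let $\al$ be a simple root, let $s=s_\al$, and let $C$ be an alcove in the strip
$0<\lan v,\al\ran<1$. For every $G\in\cg$,
\begin{enumerate}
\item[(i)] $G(C)+q_\al G(sC)$ is $s$-invariant, and
\item[(ii)] $G(C)-G(sC)=c_\al f$ for a Laurent polynomial $f$ with $sf=-f$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q=q_\al$, $q'=q'_\al$ and $z=(ur)^{\cha}$, so that $sz=qq'/z$. We claim
that the two weighted means
\[
M=\frac{G(C)+qG(sC)}{1+q},\qquad M'=\frac{q'G(C)+zG(sC)}{q'+z}
\]
are $s$-invariant for all $C$ in the strip. The claim is linear in $G$, so it
suffices to check it for $G_i$ and to show that it is preserved by each $E_j$.

Let $g=G_i(C)=(ur)^v$. If $\lan v,\al\ran=0$, then $M=M'=g$, which is invariant.
Otherwise $\lan v,\al\ran=1$. Then $q=q'$, because translation by $v\in P$
carries $H_{\al;0}$ to $H_{\al;1}$. Also $G_i(sC)=g/z$ and $sg=qg/z$. So
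$M=(g+sg)/(1+q)$ and $M'=(1+q)g/(q+z)$, and both are invariant.

Now replace $G$ by $E_jG$, and let $H$ be the wall containing the panel of $C$ of
cotype $j$. There are three cases.
\begin{enumerate}
\item[(a)] \emph{$H$ is not parallel to $H_{\al;0}$.} Both $C^+$ and $C^-$ lie in
the strip. Since $s$ permutes $\Phi^+\setminus\{\al\}$, we have
$(sC)^\pm=s(C^\pm)$. So each new mean is a convex combination of the
corresponding old means at $C^+$ and $C^-$.
\item[(b)] \emph{$H=H_{\al;0}$.} Here $(E_jG)(C)=(E_jG)(sC)=M$, so both new means
equal $M$.
\item[(c)] \emph{$H=H_{\al;1}$.} Here $C^-=C$ and $C^+=sC+\cha$. By
\eqref{eq:translate},
\[
(E_jG)(C)=\frac{q'+z}{1+q'}M',\qquad(E_jG)(sC)=z^{-1}(E_jG)(C).
\]
So the new means are $\dfrac{q+q'+z+sz}{(1+q)(1+q')}M'$ and $M'$.
\end{enumerate}
In each case the new means are invariant. This proves the claim, and with it (i).

For (ii), note that $c_\al=(z-1)(z+q')/(z^2-qq')$. With $f=(G(C)-G(sC))/c_\al$ we
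find
\[
(1+q)(M'-M)=\frac{qq'-z}{q'+z}\,c_\al f=\frac{(z-1)(sz-1)}{z-sz}\,f.
\]
The left side is invariant, so $sf=-f$. Let $\chi(z)$ be the numerator of $c_\al$
in lowest terms. Its roots are $1$ and, if $q\neq q'$, also $-q'$. Then
$\chi(z)f$ is a Laurent polynomial, and by applying $s$ so is $\chi(qq'/z)f$.
Since $\chi(z)$ and $\chi(qq'/z)$ have no common root, B\'ezout's identity shows
that $f$ is a Laurent polynomial.
\end{proof}

\begin{prop}\label{prop:key}
The polynomial $P_\la$ is $W_0$-invariant, and
\begin{equation}\label{eq:key}
P_\la=r^{-\la}u^{w_0\la}+\sum_{\al\text{ simple}}c_\al f_\al
\end{equation}
for some Laurent polynomials $f_\al$ with $s_\al f_\al=-f_\al$.
\end{prop}

\begin{proof}
For a simple root $\al$, the alcoves $wC_0$ fall into pairs $C$, $s_\al C$, with
$C$ in the strip and with weights $q_w$ in the ratio $1:q_\al$. So invariance
follows from Lemmas~\ref{lem:gallery} and~\ref{lem:wall}(i). Each $wC_0$ is
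obtained from $C_0$ by applying simple reflections in succession. Thus
$G(wC_0)-G(C_0)$ is a sum of terms $\pm(G(C)-G(s_\al C))$, and
Lemma~\ref{lem:wall}(ii) gives \eqref{eq:key}.
\end{proof}

\subsection{The Constant Term Formula}
Expand each $1/c_\al$ as a formal power series in $u^{-\cha}$. Then $1/c$ is a
series with constant term $1$ and exponents in $-Q^+$. We write $\CT$ for the
constant term of a series.

\begin{cor}\label{cor:ct}
For $\la\in P^+$ we have $\CT(P_\la/c)=\delta_{\la,0}$.
\end{cor}

\begin{proof}
Divide \eqref{eq:key} by $c$. The coefficients of
$c_\al f_\al/c=f_\al\prod_{\beta\neq\al}c_\beta^{-1}$ change sign under $s_\al$,
so this series has constant term zero. The exponents of $u^{w_0\la}/c$ lie in
$w_0\la-Q^+$, which contains $0$ only when $\la=0$.
\end{proof}

The same proposition gives two formulae of Macdonald \cite{mac1,mac2}. The second
shows that our $P_\la$ is the spherical function used in \cite{p3}.

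\begin{cor}\label{cor:mac}
We have $\sum_{w\in W_0}c(wu)=W_0(q^{-1})$ and
\begin{equation}\label{eq:mac}
P_\la(u)=\frac{r^{-\la}}{W_0(q^{-1})}\sum_{w\in W_0}c(wu)u^{w\la}.
\end{equation}
In particular $P_{\la^*}(u)=P_\la(u^{-1})$.
\end{cor}

\begin{proof}
Let $\Delta$ be the Weyl denominator for the coroots of the indivisible roots of
$R$. Then $c\Delta$ is a Laurent polynomial, so $\Delta\sum_wc(wu)$ is an
antisymmetric Laurent polynomial. It is therefore divisible by $\Delta$
\cite[VI, \S3, No.~3, Proposition~2]{bou}, and $\sum_wc(wu)$ is a Laurent
polynomial. Now $c_\al\to1$ as $u^{\cha}\to\infty$, and $c_\al\to q_\al^{-1}$ as
$u^{\cha}\to0$. Hence the sum tends to $W_0(q^{-1})$ along every ray
$u^\mu=e^{t\lan\mu,\xi\ran}$ with $\xi$ regular and $t\to\infty$. So it is
constant.

Next multiply \eqref{eq:key} by $c(u^{-1})=c(w_0u)$ and sum over $W_0$. Since
$c(u^{-1})c_\al(u)$ is $s_\al$-invariant, the terms involving $f_\al$ cancel.
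What remains is \eqref{eq:mac}. Replacing $w$ by $ww_0$ there gives the last
assertion.
\end{proof}

\section{The Local Limit Theorem}\label{section:2}

We turn Corollary~\ref{cor:ct} into an integral over the torus
$\bu=\Hom(P,\{z\in\bc:|z|=1\})$ and apply Laplace's method. For $\theta\in E$
define $e^{i\theta}\in\bu$ by $(e^{i\theta})^\mu=e^{i\lan\mu,\theta\ran}$. In the
coordinates $\theta=\sum_j\theta_j\al_j$, normalised Haar measure on $\bu$ is
$du=(2\pi)^{-n}d\theta$, where $d\theta=d\theta_1\cdots d\theta_n$.

For the walk \eqref{eq:A} put
\[
\wh A(u)=\sum_\la a_\la P_\la(u)=\sum_{\mu\in P}m(\mu)u^\mu.
\]
By \eqref{eq:P}, $m(\mu)r^{-\mu}$ is the probability that one step changes $h$ by
$\mu$. By Proposition~\ref{prop:key}, the function $m\geq0$ is $W_0$-invariant.

\begin{lem}\label{lem:moment}
There is $\epsilon>0$, independent of $A$, such that
$\sum_\mu m(\mu)e^{\epsilon|\mu|}\leq|W_0|$.
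\end{lem}

\begin{proof}
By invariance, $\sum_\mu m(\mu)r^{-w\mu}=1$ for every $w\in W_0$. Sum over $w$,
and observe that
$\max_wr^{-w\mu}=\prod_{\al\in\Phi^+}(q_\al q'_\al)^{|\lan\mu,\al\ran|/4}
\geq e^{\epsilon|\mu|}$.
\end{proof}

Let $\sca_1$ be the Banach algebra of matrices $F=\sum f_\la A_\la$ with
$\|F\|=\sum|f_\la|<\infty$. The lemma gives $P_\la(1)\leq|W_0|$, so for $u\in\bu$
the sums
\begin{equation}\label{eq:hat}
\wh F(u)=\sum_\la f_\la P_\la(u)=\sum_yF(x,y)(ur)^{h(y)-h(x)}
\end{equation}
converge absolutely, and $|\wh F(u)|\leq|W_0|\,\|F\|$. The last sum is the same
for all $x$, so $F\mapsto\wh F$ is multiplicative. Corollary~\ref{cor:ct} says
that
\begin{equation}\label{eq:ct}
F(x,x)=\CT(\wh F/c)\qquad\text{if $F$ has finite range.}
\end{equation}

The next two lemmas determine the periodicity of the walk.

\begin{lem}\label{lem:thick}
Let $\la\neq0$, and let $y,y'$ be the type $0$ vertices of distinct $0$-adjacent
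chambers $d,d'$. Then $y,y'\in V_\la(x)$ for some $x\in V_P$.
\end{lem}

\begin{proof}
By thickness there is a third chamber $d''$ on the common panel. Identify an
apartment containing $d$ and $d''$ with $\Sigma$, preserving types, so that
$d=C_0$. Then $y=0$, and we take $x=\la^*$. Since $\lan\la^*,\tilde\al\ran\geq1$,
the chamber $C_0+\la^*$ lies on the same side of $H_{\tilde\al;1}$ as $d''$. So
$d''$ is the chamber on the panel nearest to it, and it has the same Weyl
distance to $d$ as to $d'$. Hence $y'$, like $y$, lies in $V_\la(x)$.
\end{proof}

Let $L\subseteq P$ be the group generated by the differences of points in the
support of $m$, and let $\bu_A=\{u\in\bu:|\wh A(u)|=\wh A(1)\}$.

\begin{lem}\label{lem:L}
The group $L$ is generated by $Q$ and the vectors $\mu-\nu$ with $a_\mu,a_\nu>0$.
The set $\bu_A$ is the annihilator of $L$, and so it has $[P:L]$ elements.
\end{lem}

\begin{proof}
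Apply Lemma~\ref{lem:thick} to alcoves of $\Sigma$, with $\la\neq0$ and
$a_\la>0$. It shows that the type $0$ vertices of any two adjacent alcoves differ
by an element of $L$. Hence $Q\subseteq L$. The first assertion follows because
the exponents of $P_\mu$ lie in $\mu+Q$. Finally, $u\in\bu_A$ if and only if
$u^\mu$ is constant on the support of $m$.
\end{proof}

\begin{lem}\label{lem:integral}
There is $0<\rho<\wh A(1)$ such that, for $y\in V_\la(x)$,
\[
p^{(k)}(x,y)=\frac{W_0(q^{-1})}{|W_0|}
\int_\bu\wh A(u)^k\,P_\la(u^{-1})\,\frac{du}{|c(u)|^2}+\co(\rho^k).
\]
\end{lem}

\begin{proof}
Applying \eqref{eq:ct} to $A_\la A_{\la^*}$ and to $A_{\la^*}A_\la$ gives
$N_\la=N_{\la^*}$. Hence $p^{(k)}(x,y)=(A^kA_{\la^*})(x,x)$. The function $1/c$
is continuous on $\bu$, so
\[
\eta(F)=F(x,x)-\int_\bu\frac{\wh F(u)}{c(u)}\,du
\]
is a continuous linear functional on $\sca_1$. Write $1/c(u)=c(u^{-1})/|c(u)|^2$.
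Both $|c|^2$ and $\wh F$ are $W_0$-invariant, so averaging over $W_0$ and using
Corollary~\ref{cor:mac} turns this integral into
$W_0(q^{-1})|W_0|^{-1}\int\wh F\,|c|^{-2}du$. It remains to prove that
$\eta(A^kA_{\la^*})=\co(\rho^k)$.

If $q'_\al\leq q_\al$ for all $\al$, the series for $1/c$ converges absolutely on
$\bu$. Then $\eta$ vanishes on matrices of finite range by \eqref{eq:ct}, and so
$\eta=0$.

Otherwise we are in the exceptional case, where $R=BC_n$ and $q_n<q_0$. With
$t_i=u^{e_i}$, convergence is obstructed only by the factors
$1+\sqrt{q_0/q_n}\,t_i^{-1}$ of $c$. Let $D$ be the transition matrix which moves
from a good vertex to a uniformly chosen neighbour of type $n$, and from there to
a uniformly chosen good neighbour. The entry $D(x,y)$ is proportional to the
number of pairs of chambers $d\ni x$ and $d'\ni y$ with the same type $n$ vertex.
So $D$ has finite range, and it is isotropic by (G).

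Each of the two moves changes $h$ by a vector $\frac12(\pm1,\ldots,\pm1)$. To
find its probability, sum \eqref{eq:weight} over the alcoves containing the
corresponding edge. The walls containing that edge contribute a factor
independent of the signs. The other walls contribute $qq_1^{n-i}$ for a minus
sign in position $i$, where $q=q_n$ for the first move and $q=q_0$ for the
second. Since $r^{e_i}=\sqrt{q_0q_n}\,q_1^{n-i}$, we obtain
\[
\wh D(u)=\kappa\prod_{i=1}^n\bigl(t_i+\sqrt{q_n/q_0}\bigr)
\bigl(1+\sqrt{q_0/q_n}\,t_i^{-1}\bigr)\qquad\text{with }\kappa>0.
\]
Thus the series for $\wh D/c$ converges absolutely on $\bu$. By \eqref{eq:ct} and
continuity, $\eta$ vanishes on the two-sided ideal of $\sca_1$ generated by $D$.

In type $BC_n$ we have $\nu^*=\nu$ for all $\nu$. So Lemma~\ref{lem:thick} gives
$p^{(2)}(v,v')>0$ whenever the good vertices $v,v'$ lie in equal or adjacent
chambers. Hence some power $A^N$ is positive wherever $D$ is, and for small
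$\epsilon>0$ we can write
\[
A^N=B+\epsilon D,\qquad B\geq0,\qquad
\wh B(1)=\wh A(1)^N-\epsilon\wh D(1)<\wh A(1)^N.
\]
For $F\geq0$, formula \eqref{eq:hat} gives $F(x,x)\leq\wh F(1)$ and
$|\wh F|\leq\wh F(1)$ on $\bu$, so that $\eta(F)=\co(\wh F(1))$. Writing $k=jN+l$
with $0\leq l<N$, we conclude that
\[
\eta(A^kA_{\la^*})=\eta(B^jA^lA_{\la^*})=\co\bigl(\wh B(1)^j\bigr).\qedhere
\]
\end{proof}

Define
\[
b=\frac1{2n\wh A(1)}\sum_\mu m(\mu)|\mu|^2,\qquad
\Pi(\theta)=\prod_{\al\in\Phi^+}
\frac{2\lan\cha,\theta\ran}{\bigl(1-(q_\al q'_\al)^{-1/2}\bigr)
\bigl(1+(q'_\al/q_\al)^{1/2}\bigr)}.
\]
Lemmas~\ref{lem:moment} and~\ref{lem:L} show that $0<b<\infty$. Put
\[
K=\frac{W_0(q^{-1})}{|W_0|(2\pi)^n}\int_{\br^n}e^{-b|\theta|^2}\,\Pi(\theta)^2\,d\theta.
\]

\begin{thm}\label{thm:llt}
Let $A$ be as in \eqref{eq:A}, let $y\in V_\la(x)$, and fix $\mu$ with $a_\mu>0$.
If $u_0^{k\mu}\neq u_0^\la$ for some $u_0\in\bu_A$, then $p^{(k)}(x,y)=0$. As
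$k\to\infty$ through the remaining values,
\[
p^{(k)}(x,y)=|\bu_A|\,K\,P_\la(1)\,\wh A(1)^k\,k^{-|\Phi^+|-n/2}
\bigl(1+\co(k^{-1})\bigr).
\]
\end{thm}

\begin{proof}
Each step changes $h$ by an element of $\mu+L$, while $h(y)-h(x)\in\la+L$. So
$p^{(k)}(x,y)=0$ unless $k\mu-\la\in L$, which is the first assertion.

Suppose that $k\mu-\la\in L$. Then the integrand in Lemma~\ref{lem:integral} is
invariant under translation by $\bu_A$. Outside any neighbourhood of $\bu_A$ it
is exponentially smaller than $\wh A(1)^k$. Up to such errors, the integral
therefore equals $|\bu_A|(2\pi)^{-n}\wh A(1)^k$ times
\[
I_k=\int_{|\theta|<\delta}\varphi(\theta)^k\,
\frac{P_\la(e^{-i\theta})}{|c(e^{i\theta})|^2}\,d\theta,\qquad
\varphi(\theta)=\frac{\wh A(e^{i\theta})}{\wh A(1)},
\]
for any small fixed $\delta>0$.

The function $\varphi$ is smooth by Lemma~\ref{lem:moment}. Since $W_0$ acts
irreducibly on $E$, invariant linear forms vanish and invariant quadratic forms
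are multiples of $|\theta|^2$. Hence
\[
\log\varphi(\theta)=-b|\theta|^2+\psi(\theta)+\co(|\theta|^4),\qquad
P_\la(e^{-i\theta})=P_\la(1)+\co(|\theta|^2),
\]
where $\psi$ is a homogeneous cubic. Each $|c_\al(e^{i\theta})|^{-2}$ is an even
function of $\lan\cha,\theta\ran$, and so
$|c(e^{i\theta})|^{-2}=\Pi(\theta)^2(1+\co(|\theta|^2))$.

Choose $\delta$ so that $|\log\varphi(\theta)+b|\theta|^2|\leq b|\theta|^2/2$ for
$|\theta|<\delta$. Using $|e^z-1-z|\leq|z|^2e^{|z|}$, we can write the integrand
of $I_k$ as
\[
P_\la(1)\Pi(\theta)^2\Bigl[e^{-kb|\theta|^2}\bigl(1+k\psi(\theta)\bigr)
+\co\bigl((|\theta|^2+k|\theta|^4+k^2|\theta|^6)e^{-kb|\theta|^2/2}\bigr)\Bigr].
\]
The term containing $\psi$ is odd and integrates to zero. Since $\Pi$ is
homogeneous of degree $|\Phi^+|$, replacing $\theta$ by $\theta/\sqrt k$ gives
\[
I_k=P_\la(1)\,k^{-|\Phi^+|-n/2}
\Bigl(\int_{\br^n}e^{-b|\theta|^2}\Pi(\theta)^2\,d\theta+\co(k^{-1})\Bigr).
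\qedhere
\]
\end{proof}

\begin{cor}
The walk is irreducible if and only if $\mu$ generates $P/L$, and its period is
then $|\bu_A|$. It is irreducible and aperiodic if and only if $|\bu_A|=1$.
\end{cor}

\begin{proof}
By the theorem, for large $k$ we have $p^{(k)}(x,y)>0$ exactly when
$k\mu-\la\in L$, and this condition is necessary for every $k$.
\end{proof}

\begin{rem}
In the notation of \cite[Section~2]{p3} we have $|\Phi^+|=|R_2^+|$,
$b|\theta|^2=\sum b_{j,k}\theta_j\theta_k$ and
$\Pi(\theta)^2=K_2\prod_{\al\in R_2^+}\lan\cha,\theta\ran^2$. So $K$ is the
constant $K_1K_2K_3$ of that paper, where the relative error is $\co(k^{-1/2})$.
For irreducible aperiodic walks of finite range, the error $\co(k^{-1})$ is also
contained in \cite{tro}.
\end{rem}

\section{The Rate of Escape Theorem}\label{section:3}

Let $Z_0=x$, and define $\nu_k\in P^+$ by $Z_k\in V_{\nu_k}(x)$. Put
$Y_k=w_0(h(Z_k)-h(x))$. By Lemma~\ref{lem:gallery}, $(Y_k)$ has independent
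increments, with common law
\[
\mathbb{P}(Y_1=\mu)=m(w_0\mu)r^{-w_0\mu}=m(\mu)r^\mu.
\]
Their characteristic function is $\wh A(re^{i\theta})$. Since $h$ does not
increase distances, $|Y_1|\leq|\nu_1|$.

\begin{lem}\label{lem:close}
There is $\epsilon>0$ such that
$\mathbb{P}(|Y_k-\nu_k|>t)=\co(e^{-\epsilon t})$, uniformly in $k$.
\end{lem}

\begin{proof}
Given $\nu_k=\la$, the vertex $Z_k$ is uniform on $V_\la(x)$. For $\xi\in E$
define $u^\mu=r^\mu e^{\lan\mu,\xi\ran}$. By \eqref{eq:mac},
\[
\mathbb{E}\bigl(e^{\lan Y_k-\nu_k,\xi\ran}\mid\nu_k=\la\bigr)
=e^{-\lan\la,\xi\ran}P_\la(u)
=\frac1{W_0(q^{-1})}\sum_{w\in W_0}c(wu)u^{w\la-\la}.
\]
For $\xi$ in a small closed ball about $0$ we have $u^{\cha}>1$ for all
$\al\in\Phi^+$. On this ball the numbers $c(wu)$ are bounded, and
$0<u^{w\la-\la}\leq1$ because $\la-w\la\in Q^+$. So the expectation is bounded
independently of $\la$ and $k$. Apply Markov's inequality, taking for $\xi$ small
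multiples of an orthonormal basis and of its negative.
\end{proof}

\begin{thm}\label{thm:roe}
Suppose that $\sum_\la|\la|a_\la<\infty$. Then almost surely
$\nu_k/k\to\gamma=\sum_\mu m(\mu)r^\mu\mu$. Moreover
$\gamma_j=\lan\gamma,\al_j\ran$ is strictly positive for $j=1,\ldots,n$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:close} and the Borel--Cantelli lemma, almost surely
$|Y_k-\nu_k|=\co(\log k)$. So the convergence is the strong law of large numbers
for $(Y_k)$. Pairing $\mu$ with $s_{\al_j}\mu$ gives
\[
\gamma_j=\sum_{\lan\mu,\al_j\ran>0}\lan\mu,\al_j\ran\,m(\mu)r^\mu
\bigl(1-r^{-\lan\mu,\al_j\ran\al_j^\vee}\bigr).
\]
As $r^{\al_j^\vee}>1$, every term with $m(\mu)>0$ is positive. There is such a
term because the support of $m$ is $W_0$-invariant and spans $E$.
\end{proof}

\section{The Central Limit Theorem}\label{section:4}

When $\sum_\la|\la|^2a_\la<\infty$, let $\Gamma$ be the covariance matrix of
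$(\lan Y_1,\al_j\ran)_{j=1}^n$. The numbers $\gamma_j$ and the matrix $\Gamma$
are determined by the Taylor expansion of $\wh A(re^{i\theta})$ at $\theta=0$,
and so they agree with those in \cite[Sections~3 and~4]{p3}.

\begin{thm}
Suppose that $\sum_\la|\la|^2a_\la<\infty$. Then $\Gamma$ is positive definite,
and the vector
$k^{-1/2}\bigl(\lan\nu_k,\al_j\ran-k\gamma_j\bigr)_{j=1}^n$
converges in distribution to $N(0,\Gamma)$.
\end{thm}

\begin{proof}
The support of $Y_1$ is that of $m$. It lies in no affine hyperplane, since
$Q\subseteq L$, and so $\Gamma$ is positive definite. By Lemma~\ref{lem:close},
$(Y_k-\nu_k)/\sqrt k\to0$ in probability. The result now follows from the
classical central limit theorem for $(Y_k)$.
\end{proof}

\end{document}
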